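\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\fp}{f.p.}
\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\inv}{\mathrm{inv}}

\begin{document}
\title[Eta classes and the equivariant index]{Eta classes and the equivariant index of transversally elliptic operators}
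\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We write each multiplicity of the index of an arbitrary transversally elliptic operator as a sum of one term for each stratum of the group action. Each term is the integral of a characteristic class against an eta class, which is given in closed form by a Molien series. Each term is separately a rational homotopy invariant of the symbol. No product structure is assumed near the strata. This extends and corrects a formula of Br\"uning, Kamber and Richardson, which as stated fails on a Hirzebruch surface.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a compact Lie group and $M$ a closed, connected $G$-manifold. Let $D:\Gamma(M,E^+)\to\Gamma(M,E^-)$ be an equivariant, transversally elliptic pseudodifferential operator of any order, with principal symbol $\sigma$. An irreducible representation $(\rho,V_\rho)$ occurs finitely often in the kernel and cokernel of $D$, and we study the index multiplicity
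\[
\ind^\rho(D)=\dim\mathrm{Hom}_G(V_\rho,\ker D)-\dim\mathrm{Hom}_G(V_\rho,\ker D^*).
\]
It depends only on the class of $\sigma$ in $K_G(T_G^*M)$, where $T_G^*M$ consists of the covectors conormal to the orbits \cite{A}.

These integers are the Fourier coefficients of Atiyah's distributional index, for which there are cohomological formulas \cite{BV}, \cite{PV}. When all orbits have the same dimension, they are computed by the theorems of Atiyah \cite{A} and Kawasaki \cite{Ka}. For connected $G$, De Concini, Procesi and Vergne \cite{DPV} (tori) and Vergne \cite{V} obtain them from spline functions defined by Fourier transforms. Those formulas do not separate the contributions of the strata of $M$. Formulas with local terms at singular points are known for certain transverse Dirac operators with toral isotropy \cite{GL} and for prequantized Hamiltonian circle actions \cite{DIR}.

The work closest to ours is that of Br\"uning, Kamber and Richardson. They assume that $D$ is a first order differential operator which, near each singular stratum $\Sigma$, is homotopic to a product $D_N*D_\Sigma$ of a normal and a tangential operator. Their formula \cite[Theorem 9.2]{BKR} reads
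\begin{equation}\label{bkr}
\ind^\rho(D)=\int_{G\backslash\widetilde{M_0}}A_0^\rho+\sum_{j,b}\frac{-\eta(D_j^{S+,b})+h(D_j^{S+,b})}{2n_b\dim V_\rho\,\mathrm{rank}\,W^b}\int_{G\backslash\widetilde{\Sigma_j}}A^\rho_{j,b}.
\end{equation}
Here the tildes denote real blowups of the strata, $D_j^{S+}$ is the operator induced on a normal sphere, and the integrands are constant terms of local heat supertraces. For $A^\rho_{j,b}$ the tangential operator is twisted by a ``canonical isotropy bundle'' $W^b$.

Our main result, Theorem \ref{main}, is a formula of this kind with no hypothesis on $D$. If $\Sigma_1,\dots,\Sigma_r$ are the strata, with isotropy groups $H_j$ and codimensions $k_j$, then
\begin{align*}
\ind^\rho(D)&=\sum_{j=1}^r\beta_j^\rho(D),\qquad
\beta_j^\rho(D)=\int_{O_j}\widehat A(O_j)\prod_{i<j}\frac{\sinh x_i}{x_i}\;\widehat\eta_j^{\,\rho},\\
\widehat\eta_j^{\,\rho}&=e^{-c_1(N_j)/2}\,\fp\cosh\frac s2\sum_{m\ge0}e^{-s(m+k_j/2)}\ch\big((\sigma\otimes V_\rho^*\otimes\Sym^mN_j^*)^{H_j}\big).
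\end{align*}
The symbol $\fp$ denotes the constant term of the Laurent expansion at $s=0$. The space $O_j$ is a desingularization of $T^*(G\backslash\Sigma_j)$, the classes $-x_i$ are dual to its exceptional divisors, and $N_j$ extends the complexified normal bundle of $\Sigma_j$. Each $\beta_j^\rho$ is independent of all choices and is a homomorphism $K_G(T_G^*M)\to\Q$. Thus the index has a canonical decomposition along the strata.

We call $\widehat\eta_j^{\,\rho}$ the \emph{eta class}, for the following reason. If $\Sigma_j$ is closed, $k_j\ge2$, and $D$ is a product as in \cite{BKR}, then
\begin{equation}\label{spectral}
\beta_j^\rho(D)=-\frac12\sum_\lambda\sign(\lambda)\,|\lambda|^{-z}\ind^\rho(D_\Sigma\otimes\cE_\lambda)\Big|_{z=0},
\end{equation}
where the $\cE_\lambda$ are the eigenbundles of $D_j^{S+}-\frac{k_j-1}2$ on the normal spheres. This is an eta invariant in which the eigenspaces are counted as bundles, in the spirit of the eta forms of \cite{BC}, \cite{Go}. The connection between eta invariants of spherical space forms and Molien series appears in work of B\"ar \cite{B} and Degeratu \cite{De}.

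Apart from the shift of the spectrum, our formula departs from \eqref{bkr} in two ways, and both are needed. First, \eqref{bkr} remembers only the fibers of the eigenbundles. For this reason it is false as stated: in Section \ref{hirzebruch} its right side is not an integer. Second, we blow up $T^*M$ rather than $M$. Section \ref{nogo} shows that inserting eta classes into integrals over real blowups does not give a correct formula.

The desingularization is a variant of Kirwan's \cite{Ki}, in the symplectic form of Meinrenken and Sjamaar \cite{MS}. We follow the index through it by means of Paradan's localized Riemann--Roch numbers \cite{P}. The step that produces the eta classes is Theorem \ref{reduction}. It sums the finite blowup formula against the spectral weight, and the remainder term turns out to annihilate all the twisted sectors that the blowup creates.

Sections \ref{strata} and \ref{symbols} treat the strata and the localized index. Section \ref{onetype} computes the contribution of a single type, and Section \ref{blowup} removes that type. The main theorem is proved in Section \ref{theorem}, and examples follow in Section \ref{examples}. The appendix determines the eigenbundles on the normal spheres.

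\section{Stratifications}\label{strata}

All bundles, morphisms, metrics, connections and almost complex structures are $G$-invariant. We identify $\g$ with $\g^*$ by an invariant inner product. On a $G$-manifold $X$ we put $u_X(x)=\frac d{dt}|_{t=0}\exp(tu)x$ and write $a:\g\to T_xX$ for the map $u\mapsto u_X(x)$. Thus $T_G^*X=\{a^*\xi=0\}$.

A \emph{stratum} $\Sigma_j$ of $M$ consists of all points of a given isotropy type $[H_j]$ at which the submanifold of that type has a given codimension $k_j$. We number the strata so that $i<j$ whenever $H_j$ is conjugate to a proper subgroup of $H_i$. Then $\Sigma_r$ is the principal stratum and $k_r=0$.

\begin{definition}
An \emph{admissible space} is a symplectic $G$-manifold $(X,\omega)$ with an equivariant moment map $\Phi$, $d\langle\Phi,u\rangle=\iota(u_X)\omega$, and finitely many Hermitian line bundles $L_i$, subject to the following condition. For every $x\in X$, each $u\in\g_x$ is orthogonal to $\Phi(x)$ and acts trivially on the fibers of the $L_i$ at $x$.

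We put $Z=\Phi^{-1}(0)$. The \emph{reduced isotropy group} $H_x$ is the kernel of the action of $G_x$ on these fibers; it has finite index in $G_x$. The \emph{type} of $x$ is the pair $([H_x],k(x))$, where
\[
k(x)=\tfrac12\dim\big(T_xX/(T_xX)^{H_x}\big)-\dim\big(\g x/(\g x)^{H_x}\big).
\]
\end{definition}

The first example is $T^*M$, with $\omega=d\xi\wedge dx$, $\Phi=-a^*\xi$, and no line bundles. Here $Z=T_G^*M$. The next lemma is essentially in \cite{PRS}.

\begin{lemma}\label{cotangent}
The types occurring on $T_G^*M$ are the pairs $([H_j],k_j)$. The set of points of type $([H_j],k_j)$ contains $T_G^*\Sigma_j$ as a dense open subset, and equals it if $\Sigma_j$ is closed.
\end{lemma}

\begin{proof}
We regard $T_G^*\Sigma_j$ as the set of $(x,\xi)\in T_G^*M$ with $x\in\Sigma_j$ and $\xi$ fixed by $G_x$. Let $z=(x,\xi)\in T_G^*M$, and let $y=\exp_x(t\xi)$ with $t>0$ small. By the slice theorem $G_y=G_z$, and $T_z(T^*M)\cong T_yM\otimes\C$ as modules over this group. So $z$ has type $([H_j],k_j)$ exactly when $y\in\Sigma_j$. In that case $x\in\overline{\Sigma_j}$, and the geodesic flow moves $z$ into $T_G^*\Sigma_j$ in arbitrarily short time. Moreover $z$ itself lies in $T_G^*\Sigma_j$ exactly when $x\in\Sigma_j$.
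\end{proof}

Call a type $([H],k)$ \emph{minimal} if $H$ is not conjugate to a proper subgroup of any $H_z$ with $z\in Z$.

\begin{lemma}\label{center}
The points of $Z$ of a given minimal type $([H],k)$ form a closed submanifold $Y$. Let $J$ be compatible with $\omega$, and let $\cV_y=\g y$. Then
\[
TY=\cH\oplus\cV,\qquad TX|_Y=\cH\oplus\cV\oplus J\cV\oplus N,
\]
where $\cH$ and $N$ are complex subbundles, $H_y$ acts trivially on $\cH_y$, and $N$ has rank $k$.
\end{lemma}

\begin{proof}
Near the orbit of $z\in Z$ we have $X=G\times_{G_z}U$ for a representation $U$, and the $L_i$ are induced from characters of $G_z$. The reduced isotropy group of $v\in U$ is its stabilizer in $H_z$. Hence the points of the same type as $z$ form the submanifold $G\times_{G_z}U^{H_z}$, and all other nearby points have smaller reduced isotropy. By minimality, $Y$ is closed.

On this submanifold $\Phi$ is a section of the vector bundle with fibers $(\g_x^\perp)^{H_x}$. It is transverse to zero, since $d\Phi$ maps $T_zX$ onto $\g_z^\perp$ and therefore maps invariants onto invariants. So $Y$ is a submanifold, with $T_yY=\cV_y+(\ker d\Phi)^{H_y}$. The space $\cV_y$ is isotropic, and $\ker d\Phi=\cV_y\oplus W$, where $W=(\cV_y\oplus J\cV_y)^\perp$. Take $\cH_y=W^{H_y}$, and let $N_y$ be its orthogonal complement in $W$.
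\end{proof}

\section{Properties of the localized index}\label{symbols}

We write $\ind^0$ for the multiplicity of the trivial representation in the index of a compactly supported class in $K_G(T_G^*X)$. We use the standard properties of the index from \cite[Lectures 3 and 4]{A}: homotopy invariance, excision, multiplicativity, the free action and induction properties, and invariance under the direct image $i_!$ of an embedding.

The \emph{support} of a bundle morphism is the set where it is not invertible. Products of morphisms are graded tensor products, so their supports intersect. We use juxtaposition for twisting by a bundle, and extend indices linearly to twists by rational combinations of bundles.

Let $X$ be an almost complex $G$-manifold and $\Phi:X\to\g$ an equivariant map. Put $\kappa(x)=\Phi(x)_X(x)$ and $\Crit\Phi=\{\kappa=0\}$. A \emph{coefficient} is a smooth bundle morphism $\sigma$ over $X$ with $\supp\sigma\cap\Crit\Phi$ compact. Let $c(\zeta)$, $\zeta\in T^*X$, be the Dolbeault symbol, that is, Clifford multiplication from $\Lambda^{\mathrm{even}}TX$ to $\Lambda^{\mathrm{odd}}TX$. Choose an invariant one-form $\vartheta$ with $\vartheta(\kappa)>0$ on $\supp\sigma\setminus\Crit\Phi$, for instance $\kappa^\flat$. Following \cite{P}, set
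\[
Q(X,\Phi,\sigma)=\ind^0\big(\sigma\otimes c(\zeta+\vartheta)\big).
\]
Since $\zeta(\kappa)=0$ on $T_G^*X$, this symbol has compact support there. The forms $\vartheta$ make up a convex set, so $Q$ does not depend on $\vartheta$. It depends only on the data near $\supp\sigma\cap\Crit\Phi$, and it is invariant under homotopies of $(J,\Phi,\sigma)$ that keep this set inside a fixed compact set.

We omit $\Phi$ when it is understood. On an admissible space $\Crit\Phi=Z$, and we use any $J$ tamed by $\omega$.

\begin{lemma}\label{linear}
Let $Y$ be a Riemannian $G$-manifold with an orthogonal splitting $TY=\cH\oplus\cV$, where $\cH$ is Hermitian and $\cV$ contains the orbit directions. Let $X$ be the total space of $\cV$, with $\Phi(\xi)=-a^*\xi$. Give $TX=\cH\oplus\cV\oplus\cV$ the complex structure that extends the one on $\cH$ and maps the vertical copy of $\cV$ identically to the horizontal copy. Then for every coefficient $\sigma$,
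\[
Q(X,\sigma)=\ind^0\big(\sigma(\zeta_\cV)\otimes c(\zeta_\cH)\big),
\]
the index on the right being taken on $Y$. In particular,
\begin{equation}\label{start}
\ind^\rho(D)=Q(T^*M,\sigma V_\rho^*),
\end{equation}
where $\sigma$ is the symbol of $D$, cut off smoothly near the zero section.
\end{lemma}

\begin{proof}
We may assume that the bundles are pulled back from $Y$. Write covectors on $X$ as $(\zeta_\cH,\zeta_\cV,\nu)$, with $\nu$ vertical. Take for $\vartheta$ the horizontal covector $-aa^*\xi$, so that $\vartheta(\kappa)=|aa^*\xi|^2$. Let $b$ be Clifford multiplication for $\cV\otimes\C$. For $0\le t\le\pi/2$ consider
\[
\sigma(\xi\sin t+\zeta_\cV\cos t)\otimes c(\zeta_\cH)\otimes b\big(\nu+i(\zeta_\cV\sin t-\xi\cos t-aa^*\xi\sin t)\big).
\]
At $t=\pi/2$ this is the symbol defining $Q$. At $t=0$ it is the direct image of $\sigma(\zeta_\cV)\otimes c(\zeta_\cH)$ under the zero section, because $\nu-i\xi=-i(\xi+i\nu)$.

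At a point of the support in $T_G^*X$ we have $\nu=0$ and $\zeta_\cH=0$, hence $a^*\zeta_\cV=0$. Applying $a^*$ to the argument of $b$ gives $(\cos t+a^*a\sin t)a^*\xi=0$, so $a^*\xi=0$. Then $(\xi,\zeta_\cV)=(\xi'\sin t,\xi'\cos t)$ with $\xi'$ in the compact set $\supp\sigma\cap\Phi^{-1}(0)$. The homotopy therefore preserves the index.
\end{proof}

\begin{lemma}\label{functorial}
Assume that $\Crit\Phi=\Phi^{-1}(0)$.
\begin{enumerate}
\item Let $W\to X$ be a Hermitian bundle, and give its bundle of lines $\mathbb P(W)$ the almost complex structure defined by a connection. Then $Q(\mathbb P(W),\sigma\cO(m))=Q(X,\sigma\Sym^mW^*)$ for $m\ge0$.
\item If $\Delta\subset X$ is a closed invariant almost complex hypersurface, then $Q\big(X,\sigma(1-\cO(-\Delta))\big)=Q(\Delta,\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cP\to X$ be an equivariant principal bundle with compact group $K$. Let $F$ be an almost complex $K$-manifold with a compactly supported morphism $\tau$. On $\cP\times_KF$ use the pullbacks of $\Phi$, $\sigma$ and $\vartheta$. The symbol with coefficient $\sigma\otimes\tau$ lifts to an external product on $\cP\times F$. Multiplicativity and the free action property give
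\[
Q(\cP\times_KF,\sigma\otimes\tau)=Q\big(X,\sigma\,(\cP\times_K\ind_K(\tau\otimes c))\big).
\]
Part (1) is the case where $F$ is a projective space.

For (2), represent $1-\cO(-\Delta)$ by the Koszul morphism of the defining section. It is supported on $\Delta$, so we may replace $X$ by the normal bundle and deform $J$, $\Phi$ and $\sigma$ to those induced from $\Delta$. Now take $F=\C$ with the Koszul morphism of the origin, whose index is $1$.
\end{proof}

The next lemma is a version, with coefficients, of the vanishing theorems in \cite{P}, \cite{T}. We prove it by a wave front argument in the manner of \cite{KV}.

\begin{lemma}\label{vanishing}
Let $L$ be a Hermitian line bundle. Suppose that at each $x\in\Crit\Phi$ the element $\Phi(x)$ acts on $L_x$ by a positive multiple of $i$. Then $Q(X,\Phi,\sigma L^m)=0$ for all large $m$.
\end{lemma}

\begin{proof}
Choose a unitary connection, and define $\mu:X\to\g$ by writing the action of $u\in\g$ on sections as
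\begin{equation}\label{kostant}
-\nabla_{u_X}+i\langle\mu,u\rangle.
\end{equation}
Then $\langle\mu,\Phi\rangle>0$ on $\Crit\Phi$, and by excision we may assume that this holds everywhere. Sections of $L^m$ are functions of frequency $m$ on the unit circle bundle $\cP$ of $L^*$. Write covectors on $\cP$ as $(\zeta,\tau)$, with $\tau$ dual to the angle. Then $T_G^*\cP=\{a^*\zeta=\tau\mu\}$. Let $\Gamma$ be the part of this cone where $\tau\ge0$.

Pull back $\sigma\otimes c(\zeta+\kappa^\flat)$ to $T^*\cP$. At a point of its support in $\Gamma$ we have $\tau\langle\mu,\Phi\rangle=\zeta(\kappa)=-|\kappa|^2$, so $\tau$, $\kappa$ and $\zeta$ all vanish. Thus the support in $\Gamma$ is a compact subset of the zero section. Let $f\ge0$ be an invariant compactly supported function that is positive on this subset, and evaluate the symbol at $f\cdot(\zeta,\tau)/|(\zeta,\tau)|$. The result is homogeneous, invertible on $\Gamma\setminus0$, and a bundle isomorphism outside a compact subset of $\cP$. Let $B$ be a $G\times S^1$-invariant operator with this symbol, equal to that isomorphism outside a compact set.

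By the free action property, $Q(X,\Phi,\sigma L^m)$ is the index of $B$ on $G$-invariant sections of frequency $m$. A $G$-invariant $L^2$ section with only nonnegative frequencies has wave front set in $\Gamma$. If it lies in $\ker B$ or $\ker B^*$, it is therefore smooth, and it is supported in a fixed compact set. A closed subspace of $L^2$ consisting of such sections is finite dimensional. Hence only finitely many $m\ge0$ occur in the two kernels.
\end{proof}

\section{The contribution of one type}\label{onetype}

Let $X$ be admissible, let $\sigma$ be a coefficient, and let $Y$ be as in Lemma \ref{center}. The quotient $O=G\backslash Y$ is an almost complex orbifold, with charts $\cH_y$ and local groups $G_y/H_y$. Integrals over $O$ are weighted by the inverse orders of these groups. A $G$-bundle $F$ on $Y$ defines an orbifold bundle $F^{\inv}$ with fibers $F_y^{H_y}$, and likewise for morphisms. In particular each $L_i$ descends to $O$, and we put $x_i=c_1(L_i)\in H^2(O;\Q)$.

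The map $\xi\mapsto\exp_y(-J\xi)$ embeds a neighborhood of the zero section of $\cV$ in $X$. Call its image $S$. Along $Y$ the tangent bundle $TS=\cH\oplus\cV\oplus J\cV$ is complex, and on $S$ we have $\Phi=-a^*\xi+O(|\xi|^2)$. So after shrinking, $S$ is symplectic and $S\cap Z=Y$.

\begin{proposition}\label{kawasaki}
For each $i$, let $R_i\in\Q[t]$ vanish to order greater than $\frac12\dim X$ at every root of unity other than $1$ by which some $G_y$, $y\in Y$, acts on $L_i$. Then
\[
Q\Big(S,\sigma\prod_iR_i(L_i)\Big)=\int_O\Td(O)\prod_iR_i(e^{x_i})\,\ch(\sigma^{\inv}).
\]
\end{proposition}

\begin{proof}
Both $\Phi$ and $-a^*\xi$ are orthogonal to the isotropy algebras on $S$. Near $Y$, the critical set of the linear homotopy between them is therefore $Y$. Lemma \ref{linear} gives $Q(S,\sigma)=\ind^0(\sigma|_Y\otimes c(\zeta_\cH))$.

Let $\widetilde Y\to Y$ be the bundle of unit frames of the $L_i$, with structure torus $T$. The group $G$ has the single isotropy type $[H]$ on $\widetilde Y$. Hence $\widetilde Y=G\times_{N_G(H)}\widetilde Y^H$, and $N_G(H)/H$ acts freely on $\widetilde Y^H$. The free action and induction properties identify our index with the $T$-invariant index of $\sigma^{\inv}\otimes c$ on the manifold $G\backslash\widetilde Y$. There $T$ acts locally freely with quotient $O$, so this is the orbifold Dolbeault index with coefficient $\sigma^{\inv}$.

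By \cite[Lecture 9]{A} and \cite{Ka}, that index is $\int_O\Td(O)\ch(\sigma^{\inv})$ plus integrals over the fixed sets of the elements $\gamma\ne1$ of the local groups. The integrand for $\gamma$ has the twisted Chern character $\ch_\gamma(\sigma^{\inv})$ as a factor. By the definition of $H_y$, such a $\gamma$ acts on some $L_i$ by a root of unity $\gamma_i\neq1$. Twisting by $R_i(L_i)$ multiplies the integrand by $R_i(\gamma_ie^{x_i})=0$.
\end{proof}

We next sum a Molien series. Let $E=E^+\oplus E^-$ be the bundle of $\sigma$. Choose connections on $E$ and $N$ over $Y$ that agree at $y$ with the Lie derivative in the directions $u_Y$, $u\in\g_y^\perp$. Choose the one on $E$ so that $\sigma$ is parallel outside a compact set. Let $\Omega_E$ and $\Omega_N$ be $i/2\pi$ times the curvatures, restricted to $\cH$.

\begin{lemma}\label{molien}
For $|q|<1$, the class $\sum_mq^m\ch((\sigma\Sym^mN^*)^{\inv})$ is represented by the compactly supported form
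\begin{equation}\label{closedform}
\int_{H_y}\frac{\mathrm{str}(h\,e^{\Omega_E})}{\det(1-q\,h^{-1}e^{-\Omega_N})}\,dh .
\end{equation}
It is a rational function of $q$ with coefficients in $H_c^{\mathrm{even}}(O;\Q)$.
\end{lemma}

\begin{proof}
The forms $\Omega_E$ and $\Omega_N$ commute with $H_y$ and induce the curvature of $(E\otimes\Sym^mN^*)^{\inv}$. Averaging over $H_y$ projects onto the invariants, and this gives \eqref{closedform}.

Expand in the curvature. Pointwise, \eqref{closedform} is a linear combination of finitely many fixed functions $q^a\int_Hf(h)\det(1-qh^{-1})^{-l}dh$, where $f$ is a matrix coefficient. Averaging over conjugation replaces $f$ by a combination of characters. For a character, the integral is the Hilbert series of a module of covariants of $N_y^{\oplus l}$, which is rational by Hilbert's finiteness theorem. So a fixed nonzero integer polynomial multiplies our series into a polynomial.
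\end{proof}

\section{Desingularizing along a minimal type}\label{blowup}

\subsection{The blowup}

Keep the notation of Section \ref{onetype}, and assume $k\ge1$. The symplectic normal bundle of $S$ extends $N$; we denote it by $p:N\to S$. Give it a compatible Hermitian structure and a unitary connection. Put $h(v)=|v|^2/2$, and let $\alpha=\langle iv,\nabla v\rangle/|v|^2$ be the angular form on $N\setminus0$. By the equivariant symplectic neighborhood theorem, near $S$ we have
\begin{equation}\label{normalform}
\omega=p^*\omega+d(h\alpha),\qquad\langle\Phi,u\rangle=p^*\langle\Phi,u\rangle-h\,\alpha(u_N).
\end{equation}

Only a neighborhood of the compact set $Z\cap\supp\sigma$ matters. We replace $X$ by a relatively compact neighborhood of this set, in which $S$ and a tube $\{h\le\varepsilon\}$ satisfying \eqref{normalform} are closed. Then $\supp\sigma\cap\{|\Phi|\le c_0\}$ is compact for some $c_0>0$. For small $\varepsilon$, the almost complex structure that the connection defines on the tube is tamed by $\omega$. We extend it to a tamed structure on $X$.

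Let $\pi:\widehat X\to X$ be obtained by blowing up the origin in each fiber of $N$. Then $\widehat X$ is almost complex and $\pi$ is pseudoholomorphic. Let $\Delta=\mathbb P(N)$ be the exceptional divisor, and let $L=\cO(-\Delta)$. Choose a function $\varphi(h)$ equal to $1$ near $0$ and supported in $h<\varepsilon$. The bundle $L$ is trivial off $\Delta$, and $d-i\varphi\alpha$ extends to a unitary connection on $L$. Its moment \eqref{kostant} is $\langle\mu,u\rangle=-\varphi\,\alpha(u_N)$. Put
\[
\omega_t=\pi^*\omega+t\,d(\varphi\alpha),\qquad\Phi_t=\pi^*\Phi+t\mu .
\]
The quadratic form $\pi^*\omega(v,Jv)$ is nonnegative. It vanishes only along the fibers of $\Delta\to S$, where $d\alpha$ is the Fubini--Study form. We can therefore fix $\delta>0$ such that $\omega_t$ tames $J$ for $0<t\le\delta$. We also require $\delta|\varphi'|<1$ and $2\delta\sup|\mu|\le c_0$.

Let $X'\subset\widehat X$ be the set of points $x$ at which $\g_x$ acts trivially on $L_x$. It is open by the slice theorem. We equip it with $\omega_\delta$, $\Phi_\delta$ and the line bundles $\pi^*L_i$ and $L$.

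\begin{lemma}\label{types}
The space $X'$ is admissible and contains $\Phi_\delta^{-1}(0)$. Every type occurring on $\Phi_\delta^{-1}(0)$ occurs on $Z\setminus Y$. Moreover $\det TX'\cong\pi^*\det TX\otimes L^{k-1}$.
\end{lemma}

\begin{proof}
If $u\in\g_x$, then $u$ fixes $\pi(x)$. Since $X$ is admissible,
\begin{equation}\label{weight}
\langle\Phi_t(x),u\rangle=t\langle\mu(x),u\rangle .
\end{equation}
As $u$ acts on $L_x$ by $i\langle\mu(x),u\rangle$, the first statement follows.

By \eqref{normalform}, the radial map $h\mapsto h+\delta\varphi(h)$ is an isomorphism of Hamiltonian $G$-manifolds from $\widehat X\setminus\Delta$ onto $X\setminus\{h\le\delta\}$. It preserves types, because isotropy groups and their actions on the $L_i$ are constant along open rays. Now let $x=[v]\in\Delta$, with $h(v)=\delta$. Then $\Phi_\delta(x)=\Phi(v)$. The kernel of the action of $G_x$ on $L_x$ is $G_v$, so $H_x=H_v$. Also $T_x\widehat X\cong T_vX$ as $G_v$-modules. Thus $x$ has the type of $v$, which proves the second statement.

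The last statement holds because $\det d\pi$ vanishes to order $k-1$ along $\Delta$.
\end{proof}

\subsection{The effect on the index}

We write $\sigma$ for all its pullbacks.

\begin{proposition}\label{finite}
The morphism $\sigma$ is a coefficient on $X'$, and for all large $m$,
\[
Q(X,\sigma)=\sum_{l<m}Q(S,\sigma\Sym^lN^*)+Q(X',\sigma L^m).
\]
\end{proposition}

\begin{proof}
We use deformation to the normal cone \cite[Chapter 5]{F}. Let $\mathcal X$ be the almost complex blowup of $X\times\C P^1$ along $S\times\{0\}$, with $\Phi$ and $\sigma$ pulled back from $X$. The critical set is again the zero set of $\Phi$. The fiber $X_\infty$ over $\infty$ is $X$. The fiber over $0$ is the sum of the divisors $\widehat X$ and $\mathbb P=\mathbb P(N\oplus\C)$. The two fibers define isomorphic line bundles, so
\[
1-\cO(-X_\infty)=\big(1-\cO(-\widehat X)\big)+\cO(-\widehat X)\big(1-\cO(-\mathbb P)\big).
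\]
The bundle $\cO(-\mathbb P)$ restricts to the trivial bundle on $X_\infty$, to $L$ on $\widehat X$, and to $\cO(1)$ on $\mathbb P$. The bundle $\cO(-\widehat X)$ restricts to $\cO(-1)$ on $\mathbb P$. Multiply the identity by $\sigma\cO(-m\mathbb P)$ and apply Lemma \ref{functorial}. For $m\ge1$ we obtain
\begin{align*}
Q(X,\sigma)&=Q(\widehat X,\Phi_0,\sigma L^m)+Q(\mathbb P,\sigma\cO(m-1))\\
&=Q(\widehat X,\Phi_0,\sigma L^m)+\sum_{l<m}Q(S,\sigma\Sym^lN^*).
\end{align*}

By \eqref{weight}, a critical point of $\Phi_t$ satisfies $|\Phi_t|^2=t\langle\mu,\Phi_t\rangle$. Hence $|\pi^*\Phi|\le2t|\mu|\le c_0$ there. So the sets $\supp\sigma\cap\Crit\Phi_t$, $0\le t\le\delta$, stay in a compact set, and we may replace $\Phi_0$ by $\Phi_\delta$. The set $\Crit\Phi_\delta$ is the disjoint union of the closed sets $\Phi_\delta^{-1}(0)$ and $\Crit\Phi_\delta\setminus X'$. The first contributes $Q(X',\sigma L^m)$. On the second $\langle\mu,\Phi_\delta\rangle>0$, so by Lemma \ref{vanishing} it contributes nothing for large $m$.
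\end{proof}

\section{The equivariant index theorem}\label{theorem}

\subsection{The reduction formula}

Only finitely many isotropy representations occur on $X'$. So there is $d\ge1$ such that all isotropy groups act trivially on $L^d|_{X'}$. By the slice theorem, there are invariant sections $f_1,\dots,f_n$ of $L^d$ with no common zero on the compact set $\supp\sigma\cap\Phi_\delta^{-1}(0)$. We take $n>\frac12\dim X$. By the Chinese remainder theorem there is $R\in\Q[t]$ such that, modulo $x^n$,
\begin{equation}\label{R}
R(e^x)\equiv e^{-(k-1)x/2}\,\frac{\sinh x}x,\qquad R(\gamma e^x)\equiv0\quad(\gamma^d=1,\ \gamma\ne1).
\end{equation}
The space $X'$ and the polynomial $R$ depend on $\sigma$ only through its support. They therefore serve for all twists of $\sigma$.

\begin{theorem}[Reduction formula]\label{reduction}
With this notation,
\[
Q(X,\sigma)=\fp\cosh\frac s2\sum_{m\ge0}e^{-s(m+k/2)}Q(S,\sigma\Sym^mN^*)+Q\big(X',\sigma R(L)\big).
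\]
\end{theorem}

\begin{proof}
Put $c_m=Q(S,\sigma\Sym^mN^*)$ and $P(m)=Q(X',\sigma L^m)$. Let $U$ be the shift $(UP)(m)=P(m+1)$, and let $w(s)=e^{-ks/2}\cosh(s/2)$.

The product of $\sigma$ with the Koszul morphisms of $f_1,\dots,f_n$ is invertible on the critical set. Scaling the $f_i$ to zero deforms it to $\sigma(1-L^{-d})^n$. Hence $(U^d-1)^nP=0$. So $P$ is a linear combination of the sequences $\gamma^mm^a$ with $\gamma^d=1$ and $a<n$.

By Proposition \ref{finite}, the sequence $c_m-P(m)+P(m+1)$ vanishes for large $m$, and its sum over $m\ge0$ is $Q(X,\sigma)-P(0)$. Since $w(0)=1$, it remains to prove that
\begin{equation}\label{EM}
\fp\,w(s)\sum_{m\ge0}e^{-sm}\big(P(m)-P(m+1)\big)=P(0)-(R(U)P)(0).
\end{equation}
By linearity it suffices to take $P(m)=(\gamma e^x)^m$, with values in $\C[x]/(x^n)$. The right side of \eqref{EM} is then $1-R(\gamma e^x)$, and the function on the left is
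\[
w(s)\,\frac{1-\gamma e^x}{1-\gamma e^{x-s}} .
\]
If $\gamma\ne1$, it is regular at $s=0$ with value $1$, as required. If $\gamma=1$, it equals
\[
\frac{w(x)(1-e^x)}{s-x}+g(s,x)
\]
with $g$ holomorphic near $(0,0)$. The Taylor coefficients in $x$ of the first summand contain only negative powers of $s$. So the finite part is
\[
g(0,x)=1-w(x)\frac{e^x-1}x=1-e^{-(k-1)x/2}\,\frac{\sinh x}x\equiv1-R(e^x).\qedhere
\]
\end{proof}

\subsection{The main theorem}

Let $\sigma$ be the symbol of $D$, and put $X_1=T^*M$. Suppose that $X_j$ has been constructed, with line bundles $L_1,\dots,L_{j-1}$, and that only the types $([H_i],k_i)$ with $i\ge j$ occur on its zero level. Then $([H_j],k_j)$ is minimal. Let $Y_j$, $S_j$, $N_j$ and $O_j$ be the corresponding objects. For $j<r$ put $X_{j+1}=X_j'$, with new line bundle $L_j$ and polynomial $R_j$. By Lemmas \ref{cotangent} and \ref{types} the induction continues.

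Nothing is changed outside the tubes. There, by Lemma \ref{cotangent}, a dense open part of $O_j$ is an open subset of $G\backslash T_G^*\Sigma_j=T^*(G\backslash\Sigma_j)$. Over this subset the $L_i$ are trivial and $N_j=N\Sigma_j\otimes\C$. Also $\widehat A(O_j)$ restricts to the class $\Td(T(G\backslash\Sigma_j)\otimes\C)$ of the Atiyah--Singer formula.

The determinant of a complexified real bundle has trivial square. Lemmas \ref{center} and \ref{types} therefore give
\[
(\det\cH\otimes\det N_j)^2\cong\bigotimes_{i<j}L_i^{2(k_i-1)}
\]
over $Y_j$. So $(\det N_j)^2$ descends to $O_j$ and defines $c_1(N_j)\in H^2(O_j;\Q)$. Since $\Td=\widehat A\,e^{c_1/2}$, we get
\begin{equation}\label{half}
\Td(O_j)\prod_{i<j}e^{-(k_i-1)x_i/2}=\widehat A(O_j)\,e^{-c_1(N_j)/2}.
\end{equation}

\begin{definition}
The \emph{eta class} of $D$ along $\Sigma_j$ is
\[
\widehat\eta_j^{\,\rho}=e^{-c_1(N_j)/2}\,\fp\cosh\frac s2\sum_{m\ge0}e^{-s(m+k_j/2)}\ch\big((\sigma V_\rho^*\Sym^mN_j^*)^{\inv}\big).
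\]
By Lemma \ref{molien} it exists, lies in $H_c^{\mathrm{even}}(O_j;\Q)$, and is computed by the integral \eqref{closedform}.
\end{definition}

\begin{theorem}[Equivariant index theorem]\label{main}
Let a compact Lie group $G$ act on a closed, connected manifold $M$ with strata $\Sigma_1,\dots,\Sigma_r$. Let $D$ be any equivariant, transversally elliptic pseudodifferential operator on $M$. Then for every irreducible representation $\rho$,
\[
\ind^\rho(D)=\sum_{j=1}^r\beta_j^\rho(D),\qquad\beta_j^\rho(D)=\int_{O_j}\widehat A(O_j)\prod_{i<j}\frac{\sinh x_i}{x_i}\;\widehat\eta_j^{\,\rho}.
\]
The terms have the following properties.
\begin{enumerate}
\item Each $\beta_j^\rho$ is independent of the choices made and is a homomorphism $K_G(T_G^*M)\to\Q$. It depends only on the restriction of the symbol class to the closure of $T_G^*\Sigma_j$.
\item For the principal stratum, $\widehat\eta_r^{\,\rho}=\ch((\sigma V_\rho^*)^{\inv})$ is the Chern character of the symbol induced on the quotient.
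\item If $\Sigma_j$ is closed, then
\[
\beta_j^\rho(D)=\fp\cosh\frac s2\sum_{m\ge0}e^{-s(m+k_j/2)}\ind^\rho\big(\sigma|_{T_G^*\Sigma_j}\otimes\Sym^m(N^*\Sigma_j\otimes\C)\big).
\]
\item Suppose that $k_j\ge2$ and that along $\Sigma_j$ the symbol is that of a product $D_N*D_\Sigma$, with $D_N$ of Dirac type. Then over the part of $T^*(G\backslash\Sigma_j)$ outside the tubes,
\[
\widehat\eta_j^{\,\rho}=-\frac12\sum_\lambda\sign(\lambda)\,|\lambda|^{-z}\ch\big((\sigma(D_\Sigma)\otimes\cE_\lambda\otimes V_\rho^*)^{\inv}\big)\Big|_{z=0},
\]
where the $\cE_\lambda$ are the eigenbundles of $D_j^{S+}-\frac{k_j-1}2$. If $\Sigma_j$ is also closed, then \eqref{spectral} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\sigma_j=\sigma V_\rho^*\prod_{i<j}R_i(L_i)$. By \eqref{start}, $\ind^\rho(D)=Q(X_1,\sigma_1)$. An isotropy group on $X_j$ acts on $L_i$ through an isotropy group on $X_{i+1}$, so Proposition \ref{kawasaki} applies to the $R_i$. Together with \eqref{R} and \eqref{half} it gives
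\[
Q(S_j,\sigma_j\Sym^mN_j^*)=\int_{O_j}\widehat A(O_j)\prod_{i<j}\frac{\sinh x_i}{x_i}\;e^{-c_1(N_j)/2}\ch\big((\sigma V_\rho^*\Sym^mN_j^*)^{\inv}\big).
\]
Theorem \ref{reduction} now reads $Q(X_j,\sigma_j)=\beta_j^\rho(D)+Q(X_{j+1},\sigma_{j+1})$ for $j<r$. For $j=r$ we have $N_r=0$, and $S_r$ is a neighborhood of the whole zero level. Hence $Q(X_r,\sigma_r)=\beta_r^\rho(D)$. This proves the formula and (2).

For (1) we argue as in the uniqueness proof of \cite[Section 4]{MS}. By \eqref{half}, it suffices to treat the integrals of $\Td(O_j)\ch((\sigma\Sym^mN_j^*)^{\inv})$ against monomials in the $x_i$. These make sense for any admissible space with a coefficient. A \emph{deformation} is a smooth path $(\omega_t,\Phi_t,\sigma_t)$ of such structures, on a fixed manifold with fixed line bundles, for which the sets $\supp\sigma_t\cap\Phi_t^{-1}(0)$ stay in a compact set. We show, by induction on the number of remaining types, that the integrals are independent of the choices and constant under deformations.

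The transversality in the proof of Lemma \ref{center} holds for each $t$, so the submanifolds $Y_t$ of the first type form a smooth family. By Stokes' theorem their integrals are constant, and independent of the compatible $J$. The construction of Section \ref{blowup} can be carried out smoothly in $t$, with a common $\delta$. Locally in $t$, an equivariant isotopy identifies the tubes. It thereby identifies the manifolds $X'_t$ and their line bundles near the compact sets in question. So $X_t'$ is again a deformation, and the induction hypothesis applies to it.

Next compare two sets of choices for the first blowup. Decreasing $\delta$ or changing $\varphi$ deforms $X'$, and passing to a smaller neighborhood in $X'$ is harmless by induction. So we may take both tubes, and $\delta$, as small as we wish. The compatible structures $J$, which determine $S$, form a connected set, and so do the Hermitian structures and connections on $N$. By Moser's argument, two identifications \eqref{normalform} with the same derivative along $S$ are joined, near any compact subset of $S$, by a path of such identifications. Hence the two spaces $X'$ are joined by a deformation, and the induction is complete.

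Any two allowed numberings of the strata differ by interchanges of consecutive types that are both minimal. For such types the closed sets $Y$ are disjoint, so we can use disjoint tubes and the blowups commute. Thus $\beta_j^\rho$ is independent of all choices and homotopy invariant. It is rational and additive, and it vanishes on invertible morphisms. So it is a homomorphism on $K_G(T_G^*M)$. If a class restricts to zero on the closure of $T_G^*\Sigma_j$, it has a representative that is invertible there. We may then delete this closure from $X_1$, and $Y_j$ is empty by Lemmas \ref{cotangent} and \ref{types}. This proves (1).

If $\Sigma_j$ is closed, the points of its type form the closed set $T_G^*\Sigma_j$, and all earlier tubes can be chosen disjoint from it. Then $O_j$ is a neighborhood of the support in $T^*(G\backslash\Sigma_j)$. So (3) follows from the Atiyah--Singer theorem on $G\backslash\Sigma_j$.

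In (4), the restriction of $\sigma$ to $T_G^*\Sigma_j$ is $\sigma(D_\Sigma)(E_N^+-E_N^-)$. Proposition \ref{sphere} gives the stated formula with the weight $e^{-s|\lambda|}$ and the finite part at $s=0$. By the Mellin transform, this finite part is the value at $z=0$ of the series with weight $|\lambda|^{-z}$.
\end{proof}

\section{Examples and applications}\label{examples}

\subsection{Isolated orbits}

Suppose that an orbit $G/H$ is isolated in its stratum, with normal representation $V$. Its contribution is
\[
\fp\cosh\frac s2\int_H\frac{\overline{\chi_\rho(h)}\,\big(\chi_{E^+}(h)-\chi_{E^-}(h)\big)}{\det_V(e^{s/2}-e^{-s/2}h)}\,dh .
\]
For every $D$, this rational number depends only on the isotropy representations.

For the Dolbeault operator, a complex normal line $\nu$ contributes the factor
\begin{equation}\label{line}
\frac{1-\nu}{(1-q\nu)(1-q\nu^{-1})}=\sum_{l\in\mathbb Z}\frac{q^{|l|}-q^{|l+1|}}{1-q^2}\,\nu^{-l}
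\end{equation}
to the Molien series. As $q\to1$, the coefficient of $\nu^{-l}$ tends to $\epsilon(l)/2$, where $\epsilon(l)=1$ for $l\ge0$ and $\epsilon(l)=-1$ for $l<0$.

For example, let the two-torus act on $\C P^2$, and twist by $\cO(n)$ with $n\ge0$. The weights are the integer triples with $n_0+n_1+n_2=n$. The three fixed points contribute the numbers $\frac14\epsilon(n_a)\epsilon(n_b)$, $a<b$. The multiplicity is $\frac14+\frac14\sum_{a<b}\epsilon(n_a)\epsilon(n_b)$, so the remaining strata contribute $\frac14$ for every weight.

\subsection{The eigenbundles cannot be replaced by their fibers}\label{hirzebruch}

Let $M$ be the blowup of $\C P^2$ at $[0:0:1]$, with $G=S^1$ acting on the last coordinate. Let $D$ be the Dolbeault operator twisted by the pullback $F$ of $\cO(1)$. The action is free away from two fixed curves: the exceptional curve $C_1$ and the line $C_2=\{z_2=0\}$. Near $C_i$, the operator is homotopic to the product of the normal $\bar\partial$ with the Dolbeault operator $D_i$ of $F|_{C_i}$. This is the situation allowed in \cite[Section 7.4]{BKR}. We have $\ind D_1=1$ and $\ind D_2=2$.

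Consider the right side of \eqref{bkr}. The principal quotient has dimension three. The heat expansion of a differential operator in odd dimension has no constant term, so $A_0^\rho=0$. Over a fixed curve, $W^b$ is the trivial line bundle of weight $b$, and $n_b=1$. For a given $\rho$ exactly one $b$ contributes, and its integral is $\ind D_i$. The spherical operator is $i\partial_\theta$ on a circle. Its weight spaces are one-dimensional, so $-\eta+h=\pm1$. Thus \eqref{bkr} gives
\[
\pm\tfrac12\pm1\notin\mathbb Z
\]
for every $\rho$.

Now apply Theorem \ref{main}(3) to the weight of the monomial $z_0^{1-n}z_2^n$. The normal bundles of $C_1$ and $C_2$ have degrees $-1$ and $1$. The relevant terms of \eqref{line} are $l=1-n$ and $l=n$ respectively. In both cases $F\otimes\nu^{-l}$ has degree $1-n$. So the two curves contribute
\[
\tfrac12\big(\epsilon(1-n)+\epsilon(n)\big)(2-n).
\]
This equals $2$ for $n=0$, $1$ for $n=1$, and $0$ otherwise. These are the multiplicities in $H^0(M,F)=\mathrm{span}(z_0,z_1,z_2)$, and the higher cohomology vanishes.

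\subsection{Real blowups do not suffice}\label{nogo}

One might try to repair \eqref{bkr} by using the eta classes of Theorem \ref{main}(4), while keeping Atiyah--Singer integrals over the real blowups of the strata. This fails even for a finite group.

Let $G=\mathbb Z_4\times\mathbb Z_2$ act on $\C P^1\times\C P^2$, by rotation on the first factor and by $z_2\mapsto-z_2$ on the second. Let $D$ be the Dolbeault operator. Multiply the proposed formula by $\chi_\rho(g)$, with $g=(e^{i\theta},1)\ne1$, and sum over $\rho$. The left side becomes $1$.

An Atiyah--Singer integrand is unchanged by twisting with a flat line bundle. So the term of $\Sigma_j$ is unchanged when $\rho$ is multiplied by a character of $G/H_j$, and the strata with $g\notin H_j$ drop out of the sum. The remaining strata lie over the two poles of $\C P^1$.

The two pieces with isotropy $\mathbb Z_4$ have trivial normal bundles and eigenbundles. They contribute $c_+/(1-e^{-i\theta})+c_-/(1-e^{i\theta})$ with constants $c_\pm$, and the even part of this function of $\theta$ is constant. By Theorem \ref{main}(3), the two isolated fixed points contribute $0$, and the two fixed lines contribute
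\[
\fp\cosh\frac s2\cdot\frac{2-2\cos\theta}{2\cosh s-2\cos\theta}\cdot\frac{-1}{2\cosh s-2}=\frac1{2-2\cos\theta}-\frac1{24}.
\]
This is even in $\theta$ and takes different values at $\pi/2$ and $\pi$. So the total cannot always be $1$. In Theorem \ref{main} the trivial normal bundles become twisted by the $L_i$ under the blowups, and this accounts for the missing term.

\subsection{Riemannian foliations}

In \cite[Section 3]{BKR2}, the index of a basic Dirac operator on a Riemannian foliation is identified with the invariant index of a transversally elliptic operator on a closed manifold with a compact group action. Theorem \ref{main}, with $\rho$ trivial, applies to that operator with no condition on the strata. It can be used there in place of \eqref{bkr}.

\section{Appendix: Eigenbundles of the spherical operator}

Let $V$ be a Euclidean bundle of rank $k\ge2$. Let $c(v):E_N^+\to E_N^-$ be linear in $v\in V$ and unitary for $|v|=1$. In polar coordinates on a fiber,
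\[
D_N=\sum_ic(e_i)\partial_i=c(v/r)\Big(\partial_r+\frac1rD^{S+}\Big).
\]
Conjugation by $r^{(k-1)/2}$, which passes from the Euclidean to the cylindrical measure, replaces $D^{S+}$ by $A=D^{S+}-\frac{k-1}2$. The spectrum of $A$ is classical; see \cite{B} and the appendix of \cite{BKR}. We need the eigenspaces as equivariant bundles.

\begin{proposition}\label{sphere}
The operator $A$ is invertible, and its eigenbundles satisfy
\[
-\frac12\sum_\lambda\sign(\lambda)e^{-s|\lambda|}\cE_\lambda=\cosh\frac s2\sum_{m\ge0}e^{-s(m+k/2)}\Sym^m(V^*\otimes\C)\,(E_N^+-E_N^-).
\]
\end{proposition}

\begin{proof}
Let $P_m=\Sym^m(V^*\otimes\C)$ be the bundle of homogeneous polynomials of degree $m$. Let $K_m^+\subset P_mE_N^+$ and $K_m^-\subset P_mE_N^-$ be the kernels of $D_N$ and $D_N^*$. Use the inner product in which $\partial_i$ is adjoint to multiplication by $v_i$. Then
\[
P_mE_N^+=K_m^+\oplus c(v)^*P_{m-1}E_N^-,\qquad P_mE_N^-=K_m^-\oplus c(v)P_{m-1}E_N^+ .
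\]
Hence $K_m^+-K_m^-=(P_m+P_{m-1})(E_N^+-E_N^-)$. Iterating the two splittings shows that on the sphere the spaces $K_m^+$ and $c(v)^*K_m^-$ span all polynomial sections of $E_N^+$.

A solution of $D_Nf=0$ that is homogeneous of degree $l$ restricts to an eigensection of $D^{S+}$ with eigenvalue $-l$. So $A=-(m+\frac{k-1}2)$ on $K_m^+$. For $f\in K_m^-$ the Clifford relations give $D_N(c(v)^*f)=(k+2m)f$. Therefore $|v|^{-k-2m}c(v)^*f$ is a solution of degree $1-k-m$, and $A=m+\frac{k-1}2$ on $c(v)^*K_m^-$. The left side of the claimed identity is thus
\[
\frac12\sum_{m\ge0}e^{-s(m+(k-1)/2)}(P_m+P_{m-1})(E_N^+-E_N^-),
\]
which equals the right side.
\end{proof}

\end{document}
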